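\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cI}{\mathscr{I}}
\DeclareMathOperator{\fix}{fix}
\newcommand{\crg}{\overline{\operatorname{rg}}}

\begin{document}

\title[Mean ergodicity and the metric approximation property]{Mean ergodicity, reflexivity and the metric approximation property}
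\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Banach space with the metric approximation property is reflexive if all power-bounded operators on it are mean ergodic. This solves the isomorphic form of a problem of Sucheston for these spaces and extends the theorem of Fonf, Lin and Wojtaszczyk on spaces with a basis. It suffices that the approximating contractions be weakly compact. We also determine all Banach spaces on which some power-bounded, weakly compact perturbation of the identity fails to be mean ergodic.
\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a power-bounded operator on a Banach space $X$ and write $A_n := n^{-1}\sum_{k=0}^{n-1}T^k$. If $X$ is reflexive, then $T$ is \emph{mean ergodic}, i.e.\ the sequence $(A_n)$ converges strongly. Sucheston \cite{sucheston} asked whether, conversely, mean ergodicity of all contractions forces a space to be reflexive. This is not so \cite{flw2010}. The question has an isomorphic form, however, in which all equivalent norms are admitted: \emph{must $X$ be reflexive if every power-bounded operator on $X$ is mean ergodic?}

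The principal positive result is due to Fonf, Lin and Wojtaszczyk \cite{flw2001}.

\begin{thm}\label{t.flw}
Let $X$ be a Banach space with a Schauder basis.
\begin{enumerate}[(a)]
\item $X$ is reflexive if and only if every power-bounded operator on $X$ is mean ergodic.
\item $\dim X^{**}/X\leq 1$ if and only if, for every power-bounded operator $T$ on $X$, at least one of $T$ and $T^*$ is mean ergodic.
\end{enumerate}
\end{thm}

For Banach lattices, assertion (a) had been obtained earlier by Emel'yanov \cite{emelyanov}, following work of Zaharopol \cite{zaharopol}. Theorem \ref{t.flw} has been carried over to one-parameter semigroups \cite{mugnolo} and to Fr\'echet spaces \cite{abr}, and it has been supplemented by further equivalent conditions \cite{fk, flw2011}. These results keep the assumption that there is a basis, and it is still in this form that the theorem is used in the recent article \cite{el}.

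The basis enters the proof twice. By a theorem of Zippin \cite{zippin}, a non-reflexive space with a basis has a basis which is not shrinking. From the latter one builds a Schauder decomposition, and the required operator is a convex combination of its tail projections. The powers of this operator are bounded because they are again such convex combinations. Both steps rely on projections. An approximation property, on the other hand, provides operators which neither commute nor are idempotent, and it does not imply the existence of a basis \cite{szarek}.
\medskip

In this article we show how to do without projections. Our main result (Theorem \ref{t.main}) states that both parts of Theorem \ref{t.flw} hold for every Banach space, separable or not, which has the metric approximation property in some equivalent norm. They also hold if $X^*$ has the bounded approximation property. In the first case we need much less than contractions of finite rank: weakly compact ones suffice. Since the identity of a reflexive space is weakly compact, this leads to a statement about arbitrary Banach spaces. \emph{A Banach space is reflexive if and only if every power-bounded operator on it is mean ergodic and its identity belongs to the strong closure of the weakly compact contractions.}

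The operators we construct are weakly compact perturbations of the identity, and for such operators we obtain a complete answer. By Theorem \ref{t.char}, a power-bounded operator of this form which is not mean ergodic exists precisely when some non-reflexive, locally complemented subspace can be renormed so that its identity is a strong limit of weakly compact contractions. We do not decide the question above for arbitrary Banach spaces, nor for all spaces with the bounded approximation property.
\medskip

Section \ref{s.ap} fixes the terminology and contains the reduction to separable spaces. In Section \ref{s.au} we introduce ``approximate units'', our substitute for the partial sum projections of a basis. Section \ref{s.pb} associates a power-bounded operator with every approximate unit. The main theorems are proved in Section \ref{s.main}, and Section \ref{s.ex} presents three counterexamples which mark the limits of the arguments.

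\section{Approximation properties}\label{s.ap}

Banach spaces may be real or complex, subspaces are closed, and $X$ is regarded as a subspace of $X^{**}$. We write $\cL(X)$ for the bounded operators on $X$, $\fix(T):=\ker(I-T)$ for the fixed space and $\crg(S)$ for the closure of the range of an operator $S$. For $\varphi\in X^*$ and $y\in X$, the operator $x\mapsto\varphi(x)y$ is denoted by $\varphi\otimes y$.

We use the mean ergodic theorem in the following form, see \cite[\S 2.1]{krengel} and \cite{sine}. For a power-bounded operator $T$, each of the following conditions is equivalent to mean ergodicity.
\begin{enumerate}
\item[(E1)] For every $x\in X$ the sequence $(A_nx)$ has a weak cluster point.
\item[(E2)] $\fix(T)$ separates the points of $\fix(T^*)$.
\item[(E3)] $X=\fix(T)\oplus\crg(I-T)$.
\end{enumerate}
In any case, $A_nx\to0$ for all $x\in\crg(I-T)$.
\medskip

Let $\cA\subset\cK\subset\cW$ be the operator ideals of approximable operators (norm limits of operators of finite rank), compact operators and weakly compact operators. \emph{Throughout, $\cI$ stands for any one of these three ideals.} If $S\in\cI(X)$, then $S^{**}$ maps $X^{**}$ into $X$, and as an operator from $X^{**}$ to $X$ it again belongs to $\cI$.

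We say that $X$ has the \emph{metric $\cI$-approximation property} if for every finite set $F\subset X$ and every $\eps>0$ there is a contraction $R\in\cI(X)$ with $\|Rx-x\|<\eps$ for all $x\in F$. For $\cI=\cA$ this is the usual metric approximation property; we refer to \cite{casazza} for a survey. Already for $\cI=\cK$ the condition does not imply the approximation property \cite{willis}.

We measure the failure of reflexivity by $q(X):=\dim X^{**}/X\in\N_0\cup\{\infty\}$. For every subspace $Y$ of $X$ one has
\begin{equation}\label{eq.q}
 q(X)=q(Y)+q(X/Y),
\end{equation}
cf.\ \cite{cy}. This follows from the identifications $Y^{**}=Y^{\perp\perp}$ and $(X/Y)^{**}=X^{**}/Y^{\perp\perp}$ together with $Y^{\perp\perp}\cap X=Y$.

\begin{lem}\label{l.q}
If $k\in\N$ and $k\leq q(X)$, then $X$ has a separable subspace $Y$ with $q(Y)\geq k$.
\end{lem}

\begin{proof}
Let $Y$ be a separable subspace with $q(Y)<k$. By \eqref{eq.q}, the space $X/Y$ is not reflexive, so it has a separable non-reflexive subspace by the Eberlein--\v{S}mulian theorem. The preimage $Y_1$ of this subspace is separable, and $q(Y_1)>q(Y)$ by \eqref{eq.q}. Starting from $Y=\{0\}$, we are done after at most $k$ steps.
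\end{proof}

A subspace $Y$ of $X$ is \emph{locally complemented} if there is a bounded operator $P\colon X\to Y^{**}$ with $Py=y$ for all $y\in Y$. It is well known that operators as above can be extended from such subspaces, cf.\ \cite{kalton}. We need the following version.

\begin{lem}\label{l.extend}
Let $Y$ be locally complemented in $X$ and let $T\in\cL(Y)$ be power-bounded with $I-T\in\cI(Y)$. Then $T$ has a power-bounded extension $\tilde T\in\cL(X)$ with $I-\tilde T\in\cI(X)$. If $\tilde T$ is mean ergodic, so is $T$, and if $\tilde T^*$ is mean ergodic, so is $T^*$.
\end{lem}

\begin{proof}
For $S\in\cI(Y)$ put $\hat S:=S^{**}P$. This operator maps $X$ into $Y$, extends $S$ and belongs to $\cI(X)$. Since $\hat S_1\hat S_2=S_1S_2^{**}P=(S_1S_2)^{**}P$, the map $S\mapsto\hat S$ is an algebra homomorphism of norm at most $\|P\|$. Let $S:=I-T$ and $\tilde T:=I-\hat S$. As $I-T^k$ is a polynomial in $S$ without constant term, the homomorphism sends it to $I-\tilde T^k$. Hence $\tilde T$ is power-bounded.

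The averages of $T$ are restrictions of those of $\tilde T$. If $\psi\in Y^*$ and $\varphi\in X^*$ extends $\psi$, then $(T^*)^k\psi$ is the restriction of $(\tilde T^*)^k\varphi$ to $Y$. This gives the last assertion.
\end{proof}

\begin{lem}\label{l.separable}
Suppose that $X$ has the metric $\cI$-approximation property. Then every separable subspace $Y_0$ of $X$ is contained in a separable, locally complemented subspace which has the metric $\cI$-approximation property.
\end{lem}

\begin{proof}
We first observe that the contraction $R$ in the definition can be chosen with separable range. This is automatic unless $\cI=\cW$. In that case, $\crg(R)$ is weakly compactly generated. By \cite{al}, every separable subspace of such a space is contained in the range of a contractive projection with separable range. We choose such a projection $\Pi$ on $\crg(R)$ whose range contains $RF$ and replace $R$ by $\Pi R$.

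Now we construct separable subspaces $Y_n$, each with a dense sequence $(y_{n,j})_{j\in\N}$. Given $Y_0,\dots,Y_{n-1}$, we choose a contraction $R_n\in\cI(X)$ with separable range such that $\|R_ny_{m,j}-y_{m,j}\|<1/n$ for $m<n$ and $j\leq n$, and we let $Y_n$ be the closed span of $Y_{n-1}\cup R_nX$. Let $Y$ be the closure of $\bigcup_nY_n$. Then $R_nX\subset Y$ for all $n$ and $R_ny\to y$ for all $y\in Y$. The weak$^*$ limit $Px\in Y^{**}$ of $(R_nx)$ along a fixed free ultrafilter shows that $Y$ is locally complemented. Finally, the contractions $R_n^2|_Y$ belong to $\cI(Y)$ by the ideal property, and they converge strongly to the identity of $Y$.
\end{proof}

\section{Approximate units}\label{s.au}

The following notion is borrowed from the theory of Banach algebras. It describes those sequences which are bounded approximate identities for the algebra they generate.

\begin{defn}\label{d.au}
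A bounded sequence $(K_n)_{n\in\N}$ in $\cL(X)$ is an \emph{approximate unit} if, for every $n\in\N$,
\begin{enumerate}
\item[(AU1)] $\lim_{m\to\infty}\|K_mK_n-K_n\|=0$ and
\item[(AU2)] $\lim_{m\to\infty}\|K_nK_m-K_n\|=0$.
\end{enumerate}
The closed span of the ranges of the operators $K_n$ is called the \emph{essential subspace}. The approximate unit is \emph{full} if its essential subspace is $X$.
\end{defn}

\begin{rem}\label{r.essential}
Let $(K_n)$ be an approximate unit with essential subspace $Y$. By (AU1) and boundedness, $K_my\to y$ for all $y\in Y$. In particular, $(K_n)$ is full if and only if it converges strongly to $I$. Taking weak$^*$ limits of $(K_mx)$ in $Y^{**}$ along a free ultrafilter, we see that $Y$ is locally complemented. The restrictions $K_n|_Y$ form a full approximate unit on $Y$. If $K_n\in\cI(X)$, then $K_n|_Y\in\cI(Y)$, since this operator is the norm limit of the compositions of $K_n\colon Y\to X$ with $K_m\colon X\to Y$.
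\end{rem}

The partial sum projections of a basis form a full approximate unit. Here are two further examples.

\begin{example}\label{ex.cesaro}
Let $T$ be power-bounded and $K_n:=I-A_n$. Then $K_n=(I-T)p_n(T)$ for a polynomial $p_n$, so that
\[
 K_mK_n-K_n=K_nK_m-K_n=-\tfrac1m(I-T^m)p_n(T)\to0\qquad(m\to\infty).
\]
Thus $(K_n)$ is an approximate unit. Its essential subspace is $\crg(I-T)$, because $2K_2=I-T$. If $I-T\in\cI(X)$, then $K_n\in\cI(X)$ for all $n$.
\end{example}

\begin{example}\label{ex.dualbap}
Suppose that $X^*$ has the bounded approximation property. By local reflexivity there is a bounded net $(R_\alpha)$ of finite rank operators on $X$ such that both $R_\alpha\to I$ and $R_\alpha^*\to I$ strongly, see \cite{jrz} and \cite[\S 3]{casazza}. For every operator $K$ of finite rank, $R_\alpha K\to K$ and $KR_\alpha\to K$ in norm. Given a sequence $(x_n)$ in $X$, we can therefore select members $K_m$ of the net such that
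\[
 \|K_mK_n-K_n\|+\|K_nK_m-K_n\|+\|K_mx_n-x_n\|<\tfrac1m\qquad(n<m).
\]
Hence every separable subspace of $X$ lies in the essential subspace of an approximate unit in $\cA(X)$.
\end{example}

An approximation property of $X$ alone gives no control of the adjoints, and hence of (AU2). If $\cI=\cW$, it does not immediately give (AU1) either. In the metric case we obtain both conditions by passing to the resolvent of the formal sum $\sum_k(I-R_k)$. For operators of finite rank, the idea of treating this sum as a generator is due to Casazza and Kalton \cite{ck}. Sauvageot \cite{sauvageot} used a related construction for completely positive maps on $C^*$-algebras.

\begin{prop}\label{p.resolvent}
Every separable Banach space $X$ with the metric $\cI$-approximation property has a full approximate unit in $\cI(X)$.
\end{prop}

\begin{proof}
Let $(x_j)$ be dense in $X$. We choose contractions $R_1,R_2,\ldots\in\cI(X)$ recursively, beginning with $R_1=0$. Suppose that $R_1,\dots,R_n$ have been chosen. For $0\leq m\leq n$ and $\lambda\in\N$ put
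\[
 J_{m,n}(\lambda):=\Big(\lambda+\sum_{k=m+1}^n(I-R_k)\Big)^{-1}=\Big(\lambda+n-m-\sum_{k=m+1}^nR_k\Big)^{-1}.
\]
By the Neumann series, this inverse exists and has norm at most $1/\lambda$. We choose $R_{n+1}$ such that
\begin{equation}\label{eq.choice}
 \|(I-R_{n+1})J_{m,n}(\lambda)x_j\|\leq2^{-n}\qquad\text{whenever } m,\lambda,j\leq n.
\end{equation}
Since
\[
 J_{m,n}(\lambda)-J_{m,n+1}(\lambda)=J_{m,n+1}(\lambda)(I-R_{n+1})J_{m,n}(\lambda),
\]
the strong limit $J_m(\lambda):=\lim_{n\to\infty}J_{m,n}(\lambda)$ exists for all $m$ and $\lambda$, and $\|J_m(\lambda)\|\leq1/\lambda$. We claim that the contractions $K_\lambda:=\lambda J_0(\lambda)$, $\lambda\in\N$, have the required properties.

The resolvent identity is preserved under bounded strong limits. Thus $J_0(\lambda)-J_0(\mu)=(\mu-\lambda)J_0(\lambda)J_0(\mu)$, and for $\mu>\lambda$ we obtain
\[
 K_\mu K_\lambda-K_\lambda=K_\lambda K_\mu-K_\lambda=\frac{\lambda}{\mu-\lambda}(K_\lambda-K_\mu).
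\]
This proves (AU1) and (AU2).

As $J_{n,n}(1)=I$, it follows from \eqref{eq.choice} that $C_j:=\sum_k\|(I-R_k)x_j\|$ is finite for every $j$. From
\[
 x_j-\lambda J_{0,n}(\lambda)x_j=J_{0,n}(\lambda)\sum_{k=1}^n(I-R_k)x_j
\]
we infer that $\|x_j-K_\lambda x_j\|\leq C_j/\lambda$. So the approximate unit is full.

Finally, for $1\leq m\leq n$ we have
\[
 J_{0,n}(\lambda)-J_{m,n}(\lambda+m)=J_{m,n}(\lambda+m)(R_1+\dots+R_m)J_{0,n}(\lambda).
\]
Letting $n\to\infty$, we find that
\[
 J_0(\lambda)-J_m(\lambda+m)=J_m(\lambda+m)(R_1+\dots+R_m)J_0(\lambda)\in\cI(X).
\]
Since $\|J_m(\lambda+m)\|\leq1/m$ and $\cI(X)$ is norm closed, $J_0(\lambda)\in\cI(X)$.
\end{proof}

\section{From approximate units to power-bounded operators}\label{s.pb}

Example \ref{ex.cesaro} produces an approximate unit from a power-bounded operator. The theorem of this section goes in the opposite direction. It holds on every Banach space.

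\begin{thm}\label{t.pb}
Let $(K_j)$ be an approximate unit on $X$. Then there are indices $j_1<j_2<\dots$ and numbers $c_n>0$ with $\sum_nc_n=1$ such that
\[
 T:=I-\sum_{n=1}^\infty c_nK_{j_n}
\]
has the following properties.
\begin{enumerate}[(a)]
\item $T$ is power-bounded.
\item For every $j$ we have $\|K_jT^k\|\to0$ and $\|T^kK_j\|\to0$ as $k\to\infty$.
\item $\fix(T)=\bigcap_j\ker K_j$, \ $\fix(T^*)=\bigcap_j\ker K_j^*$ \ and \ $\fix(T^{**})=\bigcap_j\ker K_j^{**}$.
\end{enumerate}
\end{thm}

For the projections of a Schauder decomposition, an operator of this form is used in \cite{flw2001}. The theorem is also related to Sinclair's construction of analytic semigroups from bounded approximate identities \cite{sinclair}. We give a direct proof.

Let us describe the difficulty. In a product of operators $I-K_{j_n}$, the factors of highest index absorb all others up to a small error. What remains is a power of a single operator $I-K_{j_n}$, and these powers may grow exponentially. We compensate for this by letting the weights $c_n$ decrease slowly. The errors have to be controlled for all powers of $T$ at once, which is the purpose of the following lemma. We use the convention $0^0=1$.

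\begin{lem}\label{l.powers}
Let $S\in\cL(X)$ satisfy $\sum_{k\geq0}\|S^k\|<\infty$, let $s,b\geq0$ with $s+b<1$, and let $\eta>0$. Then there is $\eps>0$ such that
\[
 \sum_{k=0}^\infty\big\|(S+B)^k-S^k-\big((s+B)^k-s^k\big)\big\|\leq\eta
\]
for every $B\in\cL(X)$ with $\|B\|\leq b$, $\|B(S-s)\|\leq\eps$ and $\|(S-s)B\|\leq\eps$.
\end{lem}

\begin{proof}
Let $C$ be the maximum of $\sum_k\|S^k\|$ and $(1-s-b)^{-1}$. Put $U_k:=S^k+(s+B)^k-s^k$. Then $U_0=I$ and $\sum_k\|U_k\|\leq3C$. Multiplying out, we find
\begin{align*}
 E_k&:=(S+B)U_k-U_{k+1}=B(S^k-s^k)+(S-s)\big((s+B)^k-s^k\big)\\
 &\phantom{:}=B(S-s)\sum_{i+l=k-1}S^is^l+(S-s)B\sum_{i+l=k-1}(s+B)^is^l.
\end{align*}
Hence $\sum_k\|E_k\|\leq2C^2\eps$. The operators $D_k:=(S+B)^k-U_k$ satisfy $D_0=0$ and $D_{k+1}=(S+B)D_k+E_k$, so that
\[
 D_k=\sum_{i+l=k-1}(S+B)^iE_l=\sum_{i+l=k-1}(U_i+D_i)E_l.
\]
For $d_r:=\sum_{k\leq r}\|D_k\|$ this gives $d_r\leq2C^2\eps(3C+d_r)$. If $4C^2\eps\leq1$, we conclude that $d_r\leq12C^3\eps$ for all $r$. This is at most $\eta$ if $\eps$ is small enough.
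\end{proof}

\begin{proof}[Proof of Theorem \ref{t.pb}]
Let $Q_j:=I-K_j$ and choose $M\geq1$ with $\|Q_j\|\leq M$ for all $j$. Put $\theta:=1-\frac1{2M}$ and fix $p\in\N$ with $\theta^p\leq\frac12$. We define
\[
 s_n:=1-\theta^n\quad(n\geq0)\qquad\text{and}\qquad c_n:=s_n-s_{n-1}=\frac{\theta^{n-1}}{2M}\quad(n\geq1).
\]
Then $\sum_nc_n=1$ and
\begin{equation}\label{eq.weights}
 s_{n-1}+Mc_n=1-\tfrac12\theta^{n-1}\leq s_{n-1+p}<1.
\end{equation}

We choose the indices $j_n$ recursively, in such a way that the operators
\[
 S_n:=\sum_{i=1}^nc_iQ_{j_i}\qquad\text{and}\qquad W_{n,k}:=(s_{n-1}+c_nQ_{j_n})^k-s_{n-1}^k
\]
satisfy
\begin{equation}\label{eq.step}
 \sum_{k=0}^\infty\|S_n^k\|<\infty\qquad\text{and}\qquad\sum_{k=0}^\infty\|S_n^k-S_{n-1}^k-W_{n,k}\|\leq2^{-n}.
\end{equation}
The first condition holds for $S_0=0$. Suppose that $j_1,\dots,j_{n-1}$ have been chosen. Since $S_{n-1}-s_{n-1}=-\sum_{i<n}c_iK_{j_i}$, conditions (AU1) and (AU2) show that $Q_j(S_{n-1}-s_{n-1})$ and $(S_{n-1}-s_{n-1})Q_j$ tend to $0$ in norm as $j\to\infty$. In view of \eqref{eq.weights}, Lemma \ref{l.powers} applies with $S=S_{n-1}$, $s=s_{n-1}$, $b=Mc_n$ and $B=c_nQ_{j_n}$, provided that $j_n$ is large enough. This yields the second condition in \eqref{eq.step}. The first one follows from it, because $\sum_k\|W_{n,k}\|<\infty$ by \eqref{eq.weights}.

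The operators $S_n$ converge to $T$ in norm. By the binomial formula and \eqref{eq.weights},
\[
 \|W_{n,k}\|\leq(s_{n-1}+Mc_n)^k-s_{n-1}^k\leq s_{n-1+p}^k-s_{n-1}^k=:w_{n,k}.
\]
For fixed $k$, the sum of the numbers $w_{n,k}$ splits into $p$ telescoping sums, whence $\sum_nw_{n,k}\leq p$. Summing \eqref{eq.step} over $n$, we obtain
\begin{equation}\label{eq.expansion}
 T^k=\sum_{n=1}^\infty W_{n,k}+\Delta_k\quad(k\geq1),\qquad\text{where}\quad\sum_{k=1}^\infty\|\Delta_k\|\leq1.
\end{equation}
Thus $\|T^k\|\leq p+1$, which proves (a).

Every term in the binomial expansion of $W_{n,k}$ contains the factor $Q_{j_n}$. As $M\geq1$, it follows that $\|K_jW_{n,k}\|\leq\|K_jQ_{j_n}\|\,w_{n,k}$. For fixed $n$ we have $w_{n,k}\to0$ as $k\to\infty$. Hence \eqref{eq.expansion} shows that
\[
 \limsup_{k\to\infty}\|K_jT^k\|\leq p\,\sup_{n>r}\|K_jQ_{j_n}\|
\]
for every $r$. By (AU2), the right-hand side tends to $0$ as $r\to\infty$. The same argument, with (AU1) in place of (AU2), applies to $T^kK_j$. This proves (b).

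If $K_jx=0$ for all $j$, then clearly $Tx=x$. Conversely, $Tx=x$ implies $K_jx=K_jT^kx\to0$. For $T^*$ and $T^{**}$ we argue in the same way, using $K_j^*(T^*)^k=(T^kK_j)^*$ and $K_j^{**}(T^{**})^k=(K_jT^k)^{**}$.
\end{proof}

\begin{cor}\label{c.au}
For every Banach space $X$ the following are equivalent.
\begin{enumerate}[(i)]
\item Every power-bounded operator on $X$ is mean ergodic.
\item Every approximate unit on $X$ converges strongly.
\end{enumerate}
\end{cor}

\begin{proof}
By Example \ref{ex.cesaro}, (ii) implies (i). Assume (i), let $(K_j)$ be an approximate unit and let $T$ be as in Theorem \ref{t.pb}. The operators $K_j$ vanish on $\fix(T)$. They converge strongly on $\crg(I-T)$, since this space lies in the essential subspace. Now (E3) gives (ii).
\end{proof}

\section{Approximate units on non-reflexive spaces}\label{s.main}

The approximate units of Proposition \ref{p.resolvent} converge strongly, and so they only lead to mean ergodic operators. In this section we show that, on a non-reflexive space, their convergence can be destroyed by perturbations of finite rank. The relevant object is the subspace
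\[
 N(K):=\bigcap_{n\in\N}\ker K_n^{**}\subset X^{**}
\]
attached to an approximate unit $K=(K_n)$. It is the annihilator of the closed span of the ranges of the adjoints $K_n^*$. For the projections of a basis, $N(K)=\{0\}$ says that the basis is shrinking. Accordingly, Lemma \ref{l.enlarge} below plays the role of Zippin's theorem \cite{zippin}, and Lemma \ref{l.hyperplane} replaces the treatment of non-shrinking decompositions in \cite{flw2001}. Both rest on a standard convexity argument.

\begin{lem}\label{l.mazur}
Let $Z$ and $E$ be Banach spaces and let $S_j\colon Z\to E$, $j\in\N$, be bounded operators. Suppose that $\zeta\in Z^{**}$ and $\varphi\in Z^*$ satisfy $\zeta(\varphi)=1$ and $S_j^{**}\zeta=0$ for all $j$. Then there is a bounded sequence $(z_m)$ in $Z$ such that $\varphi(z_m)=1$ for all $m$ and $\lim_m\|S_jz_m\|=0$ for all $j$.
\end{lem}

\begin{proof}
By Goldstine's theorem, $(1,0,\dots,0)$ lies in the weak closure of the convex set $\{(\varphi(z),S_1z,\dots,S_mz):\|z\|\leq\|\zeta\|\}$, hence in its norm closure. So there is $z$ with $\|z\|\leq\|\zeta\|$, $|\varphi(z)|\geq\frac12$ and $\|S_jz\|\leq\frac1m$ for $j\leq m$. Put $z_m:=z/\varphi(z)$.
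\end{proof}

\begin{lem}\label{l.enlarge}
Let $K=(K_n)$ be a full approximate unit in $\cI(X)$ such that $\dim N(K)$ is finite and smaller than $q(X)$. Then there is a full approximate unit $L=(L_n)$ in $\cI(X)$ such that $N(L)$ properly contains $N(K)$.
\end{lem}

\begin{proof}
Let $Z\subset X^*$ be the closed span of the ranges of the operators $K_n^*$. Then $N(K)=Z^\perp$, and (AU2) implies that $K_m^*f\to f$ in norm for all $f\in Z$.

The sum $X+N(K)$ is a proper closed subspace of $X^{**}$. Choose $\xi\in X^{**}$ outside this sum and $\zeta\in X^{***}$ which vanishes on the sum and satisfies $\zeta(\xi)=1$. Then $\zeta\in Z^{\perp\perp}=Z^{**}$. Moreover, $K_j^{***}\zeta=0$ for all $j$, because $K_j^{**}$ takes its values in $X$. We apply Lemma \ref{l.mazur} to the operators $K_j^*|_Z$ and the functional $\xi|_Z$. It yields a bounded sequence $(f_m)$ in $Z$ with
\[
 \xi(f_m)=1\qquad\text{and}\qquad\lim_{m\to\infty}\|K_j^*f_m\|=0\quad(j\in\N).
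\]
Put $u_n:=K_n^{**}\xi\in X$ and define $V_n\colon X\to X^{**}$ by $V_nx:=x-f_n(x)\xi$. Both sequences are bounded. We set
\[
 L_n:=K_n-f_n\otimes u_n=K_n^{**}V_n\in\cI(X).
\]
For $\chi\in X^{**}$ we have $L_n^{**}\chi=K_n^{**}\chi-\chi(f_n)u_n$. This vanishes for $\chi=\xi$ and, since $f_n\in Z$, for all $\chi\in N(K)$.

It remains to show that $L$ is a full approximate unit. For fixed $n$ and $m\to\infty$,
\begin{align*}
 \|L_mK_n-K_n\|&\leq\|K_mK_n-K_n\|+\|u_m\|\,\|K_n^*f_m\|\to0,\\
 \|L_nK_m-L_n\|&\leq\|K_nK_m-K_n\|+\|u_n\|\,\|K_m^*f_n-f_n\|\to0.
\end{align*}
The first line shows that $L_m\to I$ strongly, as the ranges of the $K_n$ span a dense subspace. It also gives (AU1), because $L_mL_n-L_n=(L_mK_n-K_n)^{**}V_n$. Finally, $L_n^{**}\xi=0$ implies $L_n^{**}V_m=L_n$. Therefore $L_nL_m-L_n=(L_nK_m-L_n)^{**}V_m$, and (AU2) follows from the second line.
\end{proof}

\begin{lem}\label{l.hyperplane}
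Let $K=(K_n)$ be a full approximate unit in $\cI(X)$ with $N(K)\neq\{0\}$. Then there is an approximate unit $H=(H_n)$ in $\cI(X)$ such that
\[
 \bigcap_n\ker H_n=\{0\},\qquad\dim\bigcap_n\ker H_n^*=1\qquad\text{and}\qquad N(K)\subset N(H).
\]
\end{lem}

\begin{proof}
Choose $\xi\in N(K)$ and $\varphi\in X^*$ with $\xi(\varphi)=1$. By Lemma \ref{l.mazur} there is a bounded sequence $(e_m)$ in $X$ such that $\varphi(e_m)=1$ for all $m$ and $\lim_m\|K_je_m\|=0$ for all $j$. The operators $\Pi_n:=I-\varphi\otimes e_n$ are uniformly bounded projections onto $\ker\varphi$. We define $H_n:=\Pi_nK_n\in\cI(X)$. Clearly, $N(K)\subset N(H)$. Using $\Pi_mH_n=H_n$, we compute
\begin{align*}
 H_mH_n-H_n&=\Pi_m\big(K_mK_n-K_n-K_n^*\varphi\otimes(K_me_n-e_n)\big),\\
 H_nH_m-H_n&=\Pi_n\big(K_nK_m-K_n-K_m^*\varphi\otimes K_ne_m\big).
\end{align*}
Both expressions tend to $0$ in norm as $m\to\infty$. Thus $H$ is an approximate unit.

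Since $K$ is full, every $x\in X$ satisfies
\begin{equation}\label{eq.asymptotic}
 H_nx-\big(x-\varphi(x)e_n\big)=\Pi_n(K_nx-x)\to0.
\end{equation}
If $H_nx=0$ for all $n$, then $\varphi(x)e_n\to x$. Applying $K_j$, we get $K_jx=0$ for all $j$ and hence $x=0$. By \eqref{eq.asymptotic} we also have $H_nx\to x$ for $x\in\ker\varphi$. So the essential subspace of $H$ is $\ker\varphi$, and its annihilator $\bigcap_n\ker H_n^*$ is spanned by $\varphi$.
\end{proof}

\begin{prop}\label{p.nonergodic}
Let $Y$ be a non-reflexive, locally complemented subspace of $X$ which has a full approximate unit in $\cI(Y)$. Then there is a power-bounded operator $T$ on $X$ with $I-T\in\cI(X)$ which is not mean ergodic. If $q(Y)\geq2$, then $T$ can be chosen such that $T^*$ is not mean ergodic either.
\end{prop}

\begin{proof}
By Lemma \ref{l.extend} we may assume that $Y=X$. Let $k:=\min\{q(X),2\}$. After at most two applications of Lemma \ref{l.enlarge} we have a full approximate unit $K$ in $\cI(X)$ with $\dim N(K)\geq k$. Let $H$ be as in Lemma \ref{l.hyperplane} and apply Theorem \ref{t.pb} to $H$. We obtain a power-bounded operator $T$ with $I-T\in\cI(X)$ and
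\[
 \fix(T)=\{0\},\qquad\dim\fix(T^*)=1,\qquad\dim\fix(T^{**})\geq k.
\]
Thus (E2) fails for $T$. If $k=2$, it also fails for $T^*$.
\end{proof}

We now formulate the assumption which replaces the existence of a basis.

\begin{hyp}\label{h.ap}
The Banach space $X$ satisfies at least one of the following conditions.
\begin{enumerate}
\item[(H1)] For some equivalent norm, $X$ has the metric $\cI$-approximation property.
\item[(H2)] $X^*$ has the bounded approximation property.
\end{enumerate}
\end{hyp}

Every space with a basis or a finite dimensional decomposition satisfies (H1) with $\cI=\cA$, as the partial sum projections are contractions for an equivalent norm. For $\cI=\cW$, condition (H1) holds in every reflexive space.

\begin{thm}\label{t.main}
Assume Hypothesis \ref{h.ap}. Then the following are equivalent.
\begin{enumerate}[(i)]
\item $X$ is reflexive.
\item Every power-bounded operator on $X$ is mean ergodic.
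\item Every power-bounded operator $T$ on $X$ with $I-T\in\cI(X)$ is mean ergodic.
\end{enumerate}
Moreover, $\dim X^{**}/X\leq1$ if and only if, for every power-bounded operator $T$ on $X$, at least one of $T$ and $T^*$ is mean ergodic.
\end{thm}

\begin{proof}
By (E1), (i) implies (ii), and (ii) trivially implies (iii).

Let $k\in\{1,2\}$ and suppose that $q(X)\geq k$. By Lemma \ref{l.q} there is a separable subspace $Y_0$ with $q(Y_0)\geq k$. It is contained in a locally complemented subspace $Y$ which has a full approximate unit in $\cI(Y)$. Under (H1) this follows from Lemma \ref{l.separable} and Proposition \ref{p.resolvent}, and under (H2) from Example \ref{ex.dualbap} and Remark \ref{r.essential}. By \eqref{eq.q} we have $q(Y)\geq k$, so Proposition \ref{p.nonergodic} applies. For $k=1$ it shows that (iii) implies (i). For $k=2$ it provides a power-bounded operator $T$ such that neither $T$ nor $T^*$ is mean ergodic.

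Conversely, let $T$ be such an operator. We have to show that $q(X)\geq2$. This direction does not use Hypothesis \ref{h.ap}, cf.\ \cite{flw2001}. By (E1) there is $x\in X$ such that $(A_nx)$ has no weak cluster point. Let $\xi\in X^{**}$ be a weak$^*$ cluster point of this sequence. Then $\xi\in\fix(T^{**})$ and $\xi(\varphi)=\varphi(x)$ for all $\varphi\in\fix(T^*)$. As (E2) fails for $T^*$, there is also $0\neq\chi\in\fix(T^{**})$ which vanishes on $\fix(T^*)$. Suppose that $y:=a\xi+b\chi$ belongs to $X$. Then $y\in\fix(T)$, and $y-ax$ is annihilated by $\fix(T^*)$, so it lies in $\crg(I-T)$. Hence $y-aA_nx\to0$. By the choice of $x$, this forces $a=0$. It follows that $y=0$ and $b=0$. Thus $\xi$ and $\chi$ are linearly independent modulo $X$.
\end{proof}

For dual spaces, the bounded approximation property is enough.

\begin{cor}\label{c.dual}
A dual Banach space with the bounded approximation property is reflexive if and only if every power-bounded operator on it is mean ergodic.
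\end{cor}

\begin{proof}
Let $X=E^*$ be a non-reflexive space with the bounded approximation property. Then $E$ is not reflexive and satisfies (H2). If $q(E)\geq2$, Theorem \ref{t.main} yields a power-bounded operator on $E$ whose adjoint is not mean ergodic. Now let $q(E)=1$. The net in Example \ref{ex.dualbap} shows that $E$ has the bounded approximation property. So does $X^*=E^{**}$, in which $E$ has codimension one. Hence $X$ itself satisfies (H2), and Theorem \ref{t.main} applies to $X$.
\end{proof}

\begin{rem}
If $T$ is power-bounded, then $(e^{t(T-I)})_{t\geq0}$ is a bounded semigroup, and it is mean ergodic if and only if $T$ is, see \cite{mugnolo}. In assertion (ii) of Theorem \ref{t.main} and in Corollary \ref{c.dual}, power-bounded operators may therefore be replaced by bounded, uniformly continuous semigroups.
\end{rem}

Our last theorem shows that the metric approximation property is not merely a convenient assumption. Whenever an operator of the kind we have constructed exists, this property is present on a suitable subspace.

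\begin{thm}\label{t.char}
For every Banach space $X$ the following are equivalent.
\begin{enumerate}[(i)]
\item There is a power-bounded operator $T$ on $X$ with $I-T\in\cI(X)$ which is not mean ergodic.
\item $X$ has a non-reflexive, locally complemented subspace which, for some equivalent norm, has the metric $\cI$-approximation property.
\end{enumerate}
\end{thm}

We use the following result of Balakrishnan \cite{balakrishnan} and Kato \cite{kato}. Let $B$ be a closed, densely defined operator on a complex Banach space such that $s+B$ is invertible for all $s>0$ and $\sup_{s>0}\|s(s+B)^{-1}\|<\infty$. Then $-B^{1/2}$ generates a bounded $C_0$-semigroup, and
\begin{equation}\label{eq.kato}
 (\lambda+B^{1/2})^{-1}=\frac1\pi\int_0^\infty\frac{\sqrt s}{\lambda^2+s}\,(s+B)^{-1}\,ds\qquad(\lambda>0).
\end{equation}
The integral converges in the operator norm. The result carries over to real spaces by complexification: by \eqref{eq.kato} the resolvent leaves the real space invariant, and hence so does the semigroup.

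\begin{proof}[Proof of Theorem \ref{t.char}]
To see that (ii) implies (i), apply Theorem \ref{t.main} to the subspace and extend the resulting operator by Lemma \ref{l.extend}.

Let $T$ be as in (i) and put $Y:=\crg(I-T)$. By Example \ref{ex.cesaro} and Remark \ref{r.essential}, the subspace $Y$ is locally complemented and $S:=(I-T)|_Y$ belongs to $\cI(Y)$. For every $x\in X$ the bounded sequence $(x-A_nx)$ lies in $Y$. If $Y$ were reflexive, (E1) would follow. So $Y$ is not reflexive.

In the notation of Example \ref{ex.cesaro}, we have $Sp_n(T)y=p_n(T)Sy\to y$ for all $y\in Y$. Hence $S$ is injective with dense range, and $B:=S^{-1}$ is a closed, densely defined operator on $Y$. For $s>0$, the Neumann series
\[
 (I+sS)^{-1}=\frac1{1+s}\sum_{k=0}^\infty\Big(\frac s{1+s}\Big)^kT^k|_Y
\]
has norm at most $\sup_k\|T^k\|$. Therefore $(s+B)^{-1}=S(I+sS)^{-1}$ exists and belongs to $\cI(Y)$, and the operators $s(s+B)^{-1}=I-(I+sS)^{-1}$ are uniformly bounded. The semigroup generated by $-B^{1/2}$ is thus bounded, so it is contractive for the equivalent norm $y\mapsto\sup_{t\geq0}\|e^{-tB^{1/2}}y\|$. For this norm, the operators $\lambda(\lambda+B^{1/2})^{-1}$ are contractions. They converge strongly to the identity as $\lambda\to\infty$, and they belong to $\cI(Y)$ by \eqref{eq.kato}.
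\end{proof}

\section{Counterexamples}\label{s.ex}

For the projections of a basis, every choice of weights in Theorem \ref{t.pb} gives a power-bounded operator. For general approximate units this is false, even if the operators commute and the relations in Definition \ref{d.au} hold exactly for $m>n$.

\begin{example}\label{ex.weights}
Let $M>1$ and let $Q_n$ be the multiplication operator on $c_0$ with symbol $(0,\dots,0,M,1,1,\dots)$, where $M$ stands in the $n$-th position. Then $K_n:=I-Q_n$ has finite rank, and $K_mK_n=K_nK_m=K_n$ for $m>n$. For any indices $j_1<j_2<\dots$ and weights $c_n>0$ with sum $1$, the operator $T=I-\sum_nc_nK_{j_n}$ has the eigenvalues $c_1+\dots+c_{n-1}+Mc_n$. So $T$ can only be power-bounded if
\[
 c_n\leq\frac1M\sum_{i\geq n}c_i\qquad\text{for all }n.
\]
The weights in the proof of Theorem \ref{t.pb} satisfy $c_n=\frac1{2M}\sum_{i\geq n}c_i$. Their dependence on $M$ is thus optimal up to the factor $2$.
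\end{example}

On a separable space, the bounded approximation property yields a bounded sequence of finite rank operators which converges strongly to $I$ and satisfies (AU1). One might hope to apply Theorem \ref{t.pb} to such a sequence. But this theorem fails without (AU2).

\begin{example}\label{ex.onesided}
Let $X$ be the weighted $\ell^1$-space whose unit vectors $e_F$ are indexed by the finite subsets $F$ of $\N$ and have norm $\|e_F\|=2^{|F|}$. Define
\[
 Q_me_F:=e_{\{m\}\cup\{n\in F\,:\,n>m\}}.
\]
Then $\|Q_m\|\leq2$ and $Q_mQ_n=Q_m$ for $m>n$. Hence the bounded sequence $K_n:=I-Q_n$ satisfies $K_mK_n=K_n$ for $m>n$.

Let $(c_n)$ be any probability distribution on $\N$ with infinite support and put $T:=I-\sum_nc_nK_n=\sum_nc_nQ_n$. Let $\nu_1,\nu_2,\dots$ be independent random variables with this distribution. Then $Q_{\nu_1}\cdots Q_{\nu_k}e_\emptyset=e_{F_k}$, where $F_k$ is the set of record values
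\[
 F_k=\{\nu_i: i\leq k\text{ and }\nu_i>\nu_l\text{ for all }l<i\}.
\]
Consequently, $\|T^ke_\emptyset\|=\mathbb{E}\,2^{|F_k|}$. The sequence $(\nu_i)$ is almost surely unbounded, so $|F_k|$ increases to infinity almost surely. By monotone convergence, $T$ is not power-bounded.
\end{example}

Finally, for $\cI=\cA$ the implication (iii) $\Rightarrow$ (i) of Theorem \ref{t.main} does not hold without Hypothesis \ref{h.ap}.

\begin{example}\label{ex.pisier}
Pisier \cite{pisier} showed that every Banach space of cotype $2$ embeds into a space $X$ on which all approximable operators are nuclear. Starting from $\ell^1$, we obtain a non-reflexive space $X$ of this kind. By the open mapping theorem, the nuclear norm and the operator norm are equivalent on $\cA(X)$.

Let $T$ be power-bounded with $I-T\in\cA(X)$. Then the nuclear norms of the operators $K_n=I-A_n$ are bounded by some constant $C$. For $y_1,\dots,y_r\in Y:=\crg(I-T)$ it follows that
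\[
 \sum_{i=1}^r\|y_i\|=\lim_{n\to\infty}\sum_{i=1}^r\|K_ny_i\|\leq C\sup_{\|\varphi\|\leq1}\sum_{i=1}^r|\varphi(y_i)|.
\]
By the Dvoretzky--Rogers theorem, $Y$ is finite dimensional. Since $x-A_nx\in Y$ for all $x\in X$, condition (E1) holds, and $T$ is mean ergodic.
\end{example}

\begin{thebibliography}{99}

\bibitem{abr}
A.~A. Albanese, J.~Bonet, and W.~J. Ricker.
Mean ergodic operators in Fr\'echet spaces.
{\em Ann. Acad. Sci. Fenn. Math.}, 34:401--436, 2009.

\bibitem{al}
D.~Amir and J.~Lindenstrauss.
The structure of weakly compact sets in Banach spaces.
{\em Ann. of Math. (2)}, 88:35--46, 1968.

\bibitem{balakrishnan}
A.~V. Balakrishnan.
Fractional powers of closed operators and the semigroups generated by them.
{\em Pacific J. Math.}, 10:419--437, 1960.

\bibitem{casazza}
P.~G. Casazza.
Approximation properties.
In {\em Handbook of the geometry of Banach spaces, Vol.~I}, pages 271--316. North-Holland, 2001.

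\bibitem{ck}
P.~G. Casazza and N.~J. Kalton.
Notes on approximation properties in separable Banach spaces.
In {\em Geometry of Banach spaces (Strobl, 1989)}, London Math. Soc. Lecture Note Ser. 158, pages 49--63. Cambridge Univ. Press, 1990.

\bibitem{cy}
P.~Civin and B.~Yood.
Quasi-reflexive spaces.
{\em Proc. Amer. Math. Soc.}, 8:906--911, 1957.

\bibitem{el}
e.~H. el~Abdalaoui and M.~Lin.
Operator ergodic theorems with M\"obius ``weights''.
Preprint, arXiv:2607.15960, 2026.

\bibitem{emelyanov}
E.~Yu. Emel'yanov.
Banach lattices on which every power-bounded operator is mean ergodic.
{\em Positivity}, 1:291--295, 1997.

\bibitem{fk}
B.~Farkas and H.~Kreidler.
Relative compactness of orbits and geometry of Banach spaces.
arXiv:2003.11364, 2020.

\bibitem{flw2001}
V.~P. Fonf, M.~Lin, and P.~Wojtaszczyk.
Ergodic characterizations of reflexivity of Banach spaces.
{\em J. Funct. Anal.}, 187:146--162, 2001.

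\bibitem{flw2010}
V.~P. Fonf, M.~Lin, and P.~Wojtaszczyk.
A non-reflexive Banach space with all contractions mean ergodic.
{\em Israel J. Math.}, 179:479--491, 2010.

\bibitem{flw2011}
V.~P. Fonf, M.~Lin, and P.~Wojtaszczyk.
Poisson's equation and characterizations of reflexivity of Banach spaces.
{\em Colloq. Math.}, 124:225--235, 2011.

\bibitem{jrz}
W.~B. Johnson, H.~P. Rosenthal, and M.~Zippin.
On bases, finite dimensional decompositions and weaker structures in Banach spaces.
{\em Israel J. Math.}, 9:488--506, 1971.

\bibitem{kalton}
N.~J. Kalton.
Locally complemented subspaces and $\mathscr{L}_p$-spaces for $0<p<1$.
{\em Math. Nachr.}, 115:71--97, 1984.

\bibitem{kato}
T.~Kato.
Note on fractional powers of linear operators.
{\em Proc. Japan Acad.}, 36:94--96, 1960.

\bibitem{krengel}
U.~Krengel.
{\em Ergodic theorems}.
De Gruyter Studies in Mathematics 6. Walter de Gruyter, Berlin, 1985.

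\bibitem{mugnolo}
D.~Mugnolo.
A semigroup analogue of the Fonf--Lin--Wojtaszczyk ergodic characterization of reflexive Banach spaces with a basis.
{\em Studia Math.}, 164:243--251, 2004.

\bibitem{pisier}
G.~Pisier.
Counterexamples to a conjecture of Grothendieck.
{\em Acta Math.}, 151:181--208, 1983.

\bibitem{sauvageot}
J.-L. Sauvageot.
Strong Feller semigroups on $C^*$-algebras.
{\em J. Operator Theory}, 42:83--102, 1999.

\bibitem{sinclair}
A.~M. Sinclair.
{\em Continuous semigroups in Banach algebras}.
London Math. Soc. Lecture Note Ser. 63. Cambridge Univ. Press, 1982.

\bibitem{sine}
R.~Sine.
A mean ergodic theorem.
{\em Proc. Amer. Math. Soc.}, 24:438--439, 1970.

\bibitem{sucheston}
L.~Sucheston.
Problems.
In {\em Probability in Banach spaces (Oberwolfach, 1975)}, Lecture Notes in Math. 526. Springer, 1976.

\bibitem{szarek}
S.~J. Szarek.
A Banach space without a basis which has the bounded approximation property.
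{\em Acta Math.}, 159:81--98, 1987.

\bibitem{willis}
G.~Willis.
The compact approximation property does not imply the approximation property.
{\em Studia Math.}, 103:99--108, 1992.

\bibitem{zaharopol}
R.~Zaharopol.
Mean ergodicity of power-bounded operators in countably order complete Banach lattices.
{\em Math. Z.}, 192:81--88, 1986.

\bibitem{zippin}
M.~Zippin.
A remark on bases and reflexivity in Banach spaces.
{\em Israel J. Math.}, 6:74--79, 1968.

\end{thebibliography}

\end{document}
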